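\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\oB}{\overline{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Regularity in conformal harmonic coordinates]{A short proof of regularity in conformal harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorem of Lassas and Liimatainen for the Weyl, Cotton and obstruction tensors in conformal harmonic coordinates. The only curvature calculation is a linear identity at the Euclidean metric. The H\"older, smooth and analytic cases then follow from one application of the implicit function theorem, with no bootstrap and no regularity theory for elliptic systems. For the obstruction tensor, the proof lowers the initial regularity of the metric from $C^r$, $r>n-1$, to $C^r$, $r>n/2$.
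\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity of a conformal class whose curvature is regular. Let $(M,g)$ be a Riemannian manifold of dimension $n\geq 3$ with $g\in C^r$, $r>2$, and let
\[
 L_g=-\Delta_g+\frac{n-2}{4(n-1)}R(g),\qquad \Delta_g=\nabla^a\nabla_a,
\]
be its conformal Laplacian. Following \cite{LLS,LL}, a chart $(Z^1,\ldots,Z^n)$ is called \emph{conformal harmonic} if
\begin{equation}\label{chc}
 Z^a=f^a/f,\qquad L_gf^a=L_gf=0,\qquad f>0.
\end{equation}

Lassas and Liimatainen showed that in such a chart the Weyl tensor $W$, the Cotton tensor $C$ and the Fefferman--Graham obstruction tensor $\mO$ control the determinant normalized metric $\hat g=\abs{g}^{-1/n}g$. We take this result, \cite[Theorem 1.3]{LL}, as the main theorem of their paper, and prove it in the following form.

\begin{Theorem}\label{main}
Let $(M,g)$ be a Riemannian manifold without boundary with $g\in C^r$, $r>2$, and let $s\notin\Z$. The following hold in every conformal harmonic chart.
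\begin{enumerate}
\item[(a)] If $n\geq4$, $s>0$ and $W_{abc}{}^d\in C^s$, then $\hat g\in C^{s+2}$.
\item[(b)] If $n=3$, $s>-1$ and $C_{abc}\in C^s$, then $\hat g\in C^{s+3}$.
\item[(c)] If $n\geq4$ is even, $r>n/2$, $s>-n/2$ and $\abs{g}^{\frac{n-2}{2n}}\mO_{ab}\in C^s$, then $\hat g\in C^{s+n}$.
\end{enumerate}
In each case, if the tensor is $C^\infty$ or $C^\omega$, then so is $\hat g$. In particular, $\hat g$ is real analytic when the tensor vanishes.
\end{Theorem}

The assumptions in \cite{LL} are $s>r-2$ in (a), $s>r-3$ in (b), and $r>n-1$, $s>r-n$ in (c). They imply the assumptions above.

The proof goes as follows. The chart is harmonic for a scalar flat metric $\tg$ conformal to $g$. We work with $\tg$ and normalize the determinant only at the end. After a dilation, $u=\tg-\delta$ is small and solves a perturbation of the equation $\Delta^ku=\text{data}$, where $\Delta$ is the Euclidean Laplacian. By the implicit function theorem, a local translate of $u$ is an analytic function of the translation vector and the translated data. Since the regularity of a function can be read from the way its translates vary, $u$ inherits the regularity of the data.

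The paper \cite{LL} also proves the existence of the coordinates and the boundary regularity of conformal mappings. We include brief proofs of these two results, based on classical arguments. The proof of Theorem~\ref{main} does not use them.

\subsection{Comparison with previous literature}
The model for Theorem~\ref{main} is the theorem of DeTurck and Kazdan on the Ricci tensor \cite{DK}. Liimatainen and Salo \cite{LS} proved a conformal version in $n$-harmonic coordinates, without the analytic case. Their proof computes symbols at a general metric and iterates a regularity theorem for overdetermined elliptic systems, which rests on pseudodifferential operators with nonsmooth coefficients. The proof in \cite{LL} works with $\hat g$. It first eliminates the nonlocal function $f$ from the leading terms, then invokes the argument of \cite{LS}, and finally uses the analyticity theorem for nonlinear elliptic systems \cite{Be,Mo}.

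Harmonic coordinates for a metric of constant scalar curvature are a familiar gauge \cite{TV,He}, and it is pointed out in \cite{LS} that they should give another proof. Avalos, Cogo and Royo Abrego \cite{ACR1,ACR2} use this gauge and a variant of it to prove global results for Sobolev metrics, including the smoothness up to conformal diffeomorphism of Bach flat $W^{2,q}$ metrics, $q>2$, in dimension four. They bootstrap between two elliptic equations with rough coefficients, one for the Ricci tensor and one for the metric. The linear identity in Lemma~\ref{linear} below is a form of a known calculation, see \cite{AV,LS}.

Proving regularity by inserting a parameter and applying the implicit function theorem is an idea of Angenent \cite{An}. Localized translations were used for this purpose by Escher, Pr\"uss and Simonett \cite{EPS} and by Koch and Lamm \cite{KL}. Koch, R\"uland and Shi \cite{KRS} obtain both H\"older and analytic regularity of a free boundary in this way. See also \cite{KN} for analyticity by perturbation from constant coefficients.

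What we add is the observation that all cases of Theorem~\ref{main} reduce to one divergence form equation to which this method applies at the initial regularity. No curvature identity has to be differentiated at a rough metric. No boundary value problem has to be solved either, since the difference of $u$ and its local translate has compact support.

\subsection{Organization of the paper}
Section~\ref{sec:coord} fixes the conventions and the gauge. Section~\ref{sec:ift} contains the analytic part of the proof. In Section~\ref{sec:appl} we prove Theorem~\ref{main} and then treat conformal mappings. The appendix lists the standard curvature formulas that we use.

\section{Conformal harmonic coordinates}\label{sec:coord}

We write $B$ for the open unit ball of $\R^n$ and $\Delta=\sum_a\p_a^2$. H\"older classes are local unless a compact set is indicated. For noninteger $s<0$, the class $C^s$ consists of the distributions that are locally of the form
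\begin{equation}\label{primitive}
 T=T_0+\textstyle\sum_a\p_aT_a,\qquad T_0,\ldots,T_n\in C^{s+1}.
\end{equation}
This is the local Zygmund class used in \cite{LS}. We allow the exponent $\omega$, with the convention $\omega+\rho=\omega$ for real $\rho$.

We use two textbook theorems.
\begin{enumerate}
\item[(S)] If a scalar linear elliptic equation of second order has coefficients and right hand side in $C^t$, where $t>0$ is not an integer, then its $C^2$ solutions are in $C^{t+2}$ \cite[Theorem 6.17]{GT}. For $\Delta U=T$ this holds for all distributional solutions, and the Newtonian potential provides local solutions \cite[Chapters 2 and 4]{GT}.
\item[(I)] Let $G(z,v)$ be a real analytic map between open subsets of Banach spaces, with $G(z_0,0)=0$ and $\p_vG(z_0,0)$ invertible. Then near $(z_0,0)$ the zero set of $G$ is the graph of a real analytic map $v=\Psi(z)$ \cite[\S15]{De}.
\end{enumerate}
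Note that \eqref{primitive} also holds locally for $T\in C^s$ with noninteger $s>0$: solve $\Delta U=T$ and take $T_a=\p_aU$. It holds for $s=\omega$ by integration in one variable.

The next proposition is the description of the coordinates found in \cite{LL}. We use the notation $\Gamma_a=g_{ad}g^{bc}\Gamma^d_{bc}$.

\begin{Proposition}\label{gauge}
Let $g\in C^r$ with $r>2$, $r\notin\Z$, and let $Z$ be a chart as in \eqref{chc}. Then $Z\in C^{r+1}$, and in this chart the metric $\tg=f^{4/(n-2)}g$ is $C^r$ and satisfies
\begin{equation}\label{gaugeeq}
 R(\tg)=0,\qquad \Gamma_a(\tg)=0.
\end{equation}
\end{Proposition}

\begin{proof}
The coefficients of $L_g$ are in $C^{r-2}$, so $f$ and $\tg$ are in $C^r$ by (S). Taking $w=1$ and then $w=Z^a$ in \eqref{covariance} gives $R(\tg)=0$ and $\Delta_{\tg}Z^a=0$. The coefficients of $\Delta_{\tg}$ are in $C^{r-1}$, so $Z\in C^{r+1}$, and $\tg$ remains $C^r$ in the new chart. There we have $0=\Delta_{\tg}Z^a=-\tg^{bc}\Gamma^a_{bc}(\tg)$.
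\end{proof}

\begin{Proposition}\label{existence}
If $g\in C^r$, $r>2$, then each point of $M$ lies in a conformal harmonic chart. At a boundary point it can be taken to be a boundary chart.
\end{Proposition}

\begin{proof}
Take a chart centered at the point with $g(0)=\delta$, and put $g_\lambda(x)=g(\lambda x)$. Let $D=B$ at an interior point. At a boundary point, let $D\subset\{x^n>0\}$ be a smooth bounded domain that contains a half ball centered at $0$. For small $\alpha>0$ we have $L_{g_\lambda}\to-\Delta$ in the norm of operators $C^{2+\alpha}(\overline D)\to C^\alpha(\overline D)$ as $\lambda\to0$. The Dirichlet problem for $\Delta$ is uniquely solvable in these spaces \cite[Theorem 6.14]{GT}, so the same is true for $L_{g_\lambda}$ when $\lambda$ is small. The solutions $f,f^a$ with boundary values $1,x^a$ tend to $1,x^a$ in $C^2(\overline D)$. Thus for small $\lambda$ the quotients $f^a/f$ form a chart near $0$ and equal $x^a$ on $\p D$. Undoing the dilation proves the claim.
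\end{proof}

\section{Perturbations of a power of the Laplacian}\label{sec:ift}

Fix $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\frac12\oB$. For small $y\in\R^n$ the map
\[
 \phi_y(x)=x+\chi(x)y
\]
is a diffeomorphism of $\oB$. It is a translation on $\frac12\oB$ and the identity outside the support of $\chi$. We first relate the regularity of a function to that of its translates.

\begin{Lemma}\label{orbit}
Let $0<\alpha<1$. Let $t=\omega$, or let $t=l+\mu$ with $l\geq0$ an integer and $\alpha<\mu<1$.
\begin{enumerate}
\item If $w$ is $C^t$ near $\oB$, then $y\mapsto w\circ\phi_y\in C^\alpha(\oB)$ is $C^{t-\alpha}$ near $0$.
\item If $y\mapsto w(\cdot+y)\in C^\alpha(\frac12\oB)$ is $C^{t-\alpha}$ near $0$, then $w$ is $C^t$ near $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $t=\omega$, the series $w\circ\phi_y=\sum_\gamma y^\gamma\chi^{\abs\gamma}\p^\gamma w/\gamma!$ converges in $C^\alpha(\oB)$ for small $y$ by the Cauchy estimates. Otherwise let $\abs\gamma\leq l$. The function $V=\p^\gamma w$ is $C^\mu$, so $d=V\circ\phi_y-V\circ\phi_z$ satisfies $\abs d\leq C\abs{y-z}^\mu$ and
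\[
 \abs{d(x)-d(x')}\leq C\min(\abs{y-z},\abs{x-x'})^\mu\leq C\abs{y-z}^{\mu-\alpha}\abs{x-x'}^\alpha.
\]
Hence the pointwise derivatives $\p_y^\gamma(w\circ\phi_y)=\chi^{\abs\gamma}\,V\circ\phi_y$ are $C^{\mu-\alpha}$ functions of $y$ with values in $C^\alpha(\oB)$. By integration in $y$, they are also the derivatives in that space.

(2) Evaluation at $x=0$ shows that $w$ is $C^{t-\alpha}$ near $0$, which settles the case $t=\omega$. Otherwise let $V=\p^\gamma w$ with $\abs\gamma=l$. By assumption $V(\cdot+y)-V$ has $C^\alpha$ norm at most $C\abs y^{\mu-\alpha}$. Thus for small $x$ and $y$,
\[
 \abs{V(x+2y)-2V(x+y)+V(x)}\leq C\abs y^\mu.
\]
So $o(\rho)=\sup_{\abs y\leq\rho}\abs{V(x+y)-V(x)}$ satisfies $o(\rho)\leq\frac12o(2\rho)+C\rho^\mu$. Since $\mu<1$, summing over dyadic scales gives $o(\rho)\leq C'\rho^\mu$, uniformly for small $x$.
\end{proof}

Let $k\geq1$, and write $\p^{\leq k}u=(\p^\gamma u)_{\abs\gamma\leq k}$. We consider operators
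\begin{equation}\label{divform}
 Q(u)=\sum_{\abs\beta\leq k}\p^\beta\big(A_\beta(\p^{\leq k}u)\big),
\end{equation}
where the functions $A_\beta$ are real analytic near the origin.

\begin{Proposition}\label{ift}
Let $Q$ be as in \eqref{divform}, with $u$ and $A_\beta$ taking values in $\R^N$, and assume that the linearization of $Q$ at $0$ is $\Delta^k$. Let $r>k$, and let $t$ be a positive noninteger or $\omega$. There is $\eps>0$ with the following property. If $\norm u_{C^r(\oB)}<\eps$ and
\begin{equation}\label{eq}
 Q(u)=\sum_{\abs\beta\leq k}\p^\beta f_\beta\quad\text{in }B,
\end{equation}
where the $f_\beta$ are $C^t$ near $\oB$, then $u$ is $C^{t+k}$ near $0$.
\end{Proposition}

\begin{proof}
Choose $\alpha<r-k$ as in Lemma~\ref{orbit}, and put $H=C^\alpha(\oB)$ and $X=C^{k+\alpha}(\oB)$. Since $H$ is a Banach algebra, composition with $A_\beta$ is analytic near the origin on tuples of elements of $H$.

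\smallskip
\noindent{\bf A left inverse of $\Delta^k$.}
Let $E$ be a fundamental solution of $\Delta^k$, and let $\eta\in C_c^\infty(B)$ equal $1$ near the support of $\chi$. For a distribution $T$ on $B$ put $KT=E*(\eta T)$. Then
\begin{equation}\label{left}
 K\Delta^kv=v\quad\text{if }\operatorname{supp}v\subset\operatorname{supp}\chi.
\end{equation}
Moreover, $K\p^\beta:H\to X$ is bounded for $\abs\beta\leq k$. Indeed, for $e\in H$ the Leibniz rule writes $\eta\p^\beta e$ as a sum of terms $\p^\gamma e'$ with $\abs\gamma\leq k$ and $e'\in C_c^\alpha(B)$. Since $\Delta^k(E*e')=e'$, we get $E*e'\in C^{2k+\alpha}$ on $\R^n$ from (S). Thus $K\p^\beta e\in X$, and boundedness follows from the closed graph theorem.

Consequently $KQ$ is an analytic map from a neighborhood of $0$ in $X$ to $X$, with $(KQ)'(0)=K\Delta^k$. We choose $\eps$ so small that $u$ lies in this neighborhood and
\begin{equation}\label{small}
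 \norm{(KQ)'(u)-K\Delta^k}_{X\to X}<1.
\end{equation}

\smallskip
\noindent{\bf The translated equation.}
The chain rule gives $(\p_aw)\circ\phi_y=D_{y,a}(w\circ\phi_y)$ for every distribution $w$ on $B$, where
\[
 D_{y,a}=\p_a-\frac{\p_a\chi}{1+y\cdot\nabla\chi}\,y\cdot\nabla.
\]
The coefficients are analytic in $y$ near $0$, with values in any fixed $C^j(\oB)$. For $\abs\beta\leq k$, it follows that $D_y^\beta:X\to H$ depends analytically on $y$. So does $KD_y^\beta:H\to X$, as we see by moving the coefficients to the right of the derivatives. Hence
\[
 G(y,e,v)=v-K\Delta^kv+\sum_{\abs\beta\leq k}KD_y^\beta\Big(A_\beta\big(D_y^{\leq k}(u+v)\big)-e_\beta\Big)
\]
is an analytic $X$-valued function of $y\in\R^n$, $e_\beta\in H$ and $v\in X$ near the point $(0,f,0)$, where $f=(f_\beta)$.

Put $v_y=u\circ\phi_y-u$. We claim that
\begin{equation}\label{zero}
 G(y,f\circ\phi_y,v_y)=0.
\end{equation}
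The first two terms cancel by \eqref{left}. The sum vanishes by \eqref{eq} composed with $\phi_y$.

\smallskip
\noindent{\bf Conclusion.}
The derivative $\p_vG(0,f,0)=I+(KQ)'(u)-K\Delta^k$ is invertible by \eqref{small}. As $y\to0$, the functions $v_y$ stay bounded in $C^r(\oB)$ and tend to $0$ uniformly, so they tend to $0$ in $X$. Also $f\circ\phi_y\to f$ in $H$ by Lemma~\ref{orbit}(1). Therefore (I) and \eqref{zero} give
\[
 u\circ\phi_y=u+\Psi(y,f\circ\phi_y)
\]
for small $y$, with $\Psi$ analytic. By Lemma~\ref{orbit}(1), the right hand side is a $C^{t-\alpha}$ function of $y$ with values in $X$. On $\frac12\oB$ the left hand side is $u(\cdot+y)$. Lemma~\ref{orbit}(2) now shows that $\p^\gamma u$ is $C^t$ near $0$ for all $\abs\gamma\leq k$.
\end{proof}

\section{Regularity results in conformal geometry}\label{sec:appl}

\subsection{Conformal curvature tensors}
We treat the three cases of Theorem~\ref{main} together, with the following notation.
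\[
\begin{array}{c|ccc}
 & \text{(a)} & \text{(b)} & \text{(c)}\\ \hline
 \mT & W_{abc}{}^d & C_{abc} & \abs g^{\frac{n-2}{2n}}\mO_{ab}\\
 m & 2&3&n\\
 k & 2&2&n/2
\end{array}
\]
In each case $k\leq m\leq 2k$ and $r>k$. For smooth $g$ and $c>0$ we have $\mT(cg)=\mT(g)$.

We say that an expression has \emph{weight} $j$ if it is a finite sum of terms $a(g)\,\p^{\gamma_1}g\cdots\p^{\gamma_l}g$ in the components of $g$, with $a$ real analytic on positive definite matrices and $\sum_i\abs{\gamma_i}=j$. Thus $\Gamma_a$, $R$ and $\mT$ have weights $1$, $2$ and $m$.

\begin{Lemma}\label{weight}
An expression of weight at most $2k$ can be written in the form \eqref{divform}, with $u=g-\delta$ and with $A_\beta$ analytic wherever $g$ is positive definite.
\end{Lemma}

\begin{proof}
Only terms with a factor of order greater than $k$ need rewriting. Such a term is $b\,\p^\beta w$, where $w$ is a $k$th derivative of a component of $g$, $\abs\beta\leq k$, and $b$ has weight at most $k-\abs\beta$. We have
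\[
 b\,\p^\beta w=\sum_{\gamma\leq\beta}(-1)^{\abs\gamma}\binom\beta\gamma\p^{\beta-\gamma}(w\,\p^\gamma b),
\]
and $\p^\gamma b$ has weight at most $k$.
\end{proof}

In particular, these expressions extend uniquely to continuous maps from $C^k$ metrics to distributions. This defines $\mT(g)$. By mollification, the definition agrees with that of \cite{LS,LL} under their assumptions. For the same reason, $\mT(cg)=\mT(g)$ for $c,g\in C^k$, and $\mT$ transforms in the usual way under affine changes of coordinates.

The gauge conditions \eqref{gaugeeq} enter through the weight $4$ expression
\[
 S_{bc}=\Delta(\p_b\Gamma_c+\p_c\Gamma_b)-\frac1{n-1}\big(\delta_{bc}\Delta+(n-2)\p_b\p_c\big)R.
\]

\begin{Lemma}\label{linear}
There is a homogeneous constant coefficient operator $\mathsf A$ of order $2k-m$ such that
\[
 Q(u)=\mathsf A\,\mT(\delta+u)+\Delta^{k-2}S(\delta+u)
\]
takes values in symmetric matrices and has linearization $\Delta^k$ at $u=0$.
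\end{Lemma}

\begin{proof}
A dot denotes linearization at $\delta$ in the direction $h$, and indices are raised with $\delta$. Since $\delta$ is flat, covariant derivatives of curvature linearize to partial derivatives. By \eqref{ricci}, \eqref{schouten} and \eqref{bianchi},
\begin{align*}
 -2(n-2)\dot P_{bc}&=\Delta h_{bc}-\p_b\dot\Gamma_c-\p_c\dot\Gamma_b+\tfrac1{n-1}\delta_{bc}\dot R,\\
 \p^a\dot C_{abc}&=\Delta\dot P_{bc}-\tfrac1{2(n-1)}\p_b\p_c\dot R.
\end{align*}
Substituting the first formula into the second gives
\[
 \Delta^2h_{bc}=-2(n-2)\,\p^a\dot C_{abc}+\dot S_{bc}.
\]
By \eqref{bianchi} and \eqref{obstruction}, the expression $\p^a\p_dW_{abc}{}^d$, $\p^aC_{abc}$ or $\mT_{bc}$, in case (a), (b) or (c) respectively, linearizes to a nonzero multiple of $\Delta^{k-2}\p^a\dot C_{abc}$. We let $\mathsf A\mT$ be the appropriate multiple of its symmetric part in $b,c$.
\end{proof}

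\begin{proof}[Proof of Theorem~\ref{main}]
The $C^\infty$ case follows from the $C^s$ cases, so let $s$ be a noninteger or $\omega$. By assumption $t=s+m-k$ is a positive noninteger or $\omega$. Decreasing $r$ slightly, we may assume $r\notin\Z$.

Neither $\mT$ nor $\hat g$ changes if we replace $g$ by the metric $\tg$ of Proposition~\ref{gauge}. We may therefore assume $R(g)=0$ and $\Gamma_a(g)=0$. These equations and the regularity classes of $g$ and $\mT(g)$ are preserved by affine changes of coordinates and by multiplying $g$ by a constant.

Fix a point of the chart. We may assume that it is $0$ and that $g(0)=\delta$. Using \eqref{primitive} $m-k$ times, we write $\mT(g)$ near $0$ as a sum of derivatives of order at most $m-k$ of $C^t$ functions. Now replace $g(x)$ by $g(\lambda x)$ with $\lambda$ small. Then this representation holds near $\oB$, and $u=g-\delta$ is as small as we wish in $C^r(\oB)$.

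The operator $Q$ of Lemma~\ref{linear} has weight $2k$, so it has the form \eqref{divform} by Lemma~\ref{weight}. Since $S(g)=0$ and $\mathsf A$ has order $2k-m$, we have
\[
 Q(u)=\mathsf A\,\mT(g)=\sum_{\abs\beta\leq k}\p^\beta f_\beta,\qquad f_\beta\in C^t.
\]
By Proposition~\ref{ift}, $g$ is in $C^{t+k}=C^{s+m}$ near $0$. Hence so is $\hat g=\abs g^{-1/n}g$.
\end{proof}

\subsection{Conformal mappings}
The next result is \cite[Theorem 1.1]{LL}. We deduce it from the classical prolongation of the conformality equation, see \cite{Ko,SO}. The argument does not distinguish interior points from boundary points.

\begin{Theorem}
Let $(M,g)$ and $(N,h)$ be Riemannian manifolds of dimension $n\geq3$, with or without boundary, whose metrics are $C^r$ up to the boundary. Here $r>2$ is a noninteger, $\infty$ or $\omega$. Let $F:M\to N$ be a conformal local diffeomorphism that is $C^3$ up to the boundary. Then $F$ and its local inverses are $C^{r+1}$ up to the boundary.
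\end{Theorem}

\begin{proof}
Write $F^*h=e^{2\varphi}g$ and $\upsilon=d\varphi\in C^1$, and work in a coordinate ball or half ball centered at $0$. The formulas \eqref{change} give
\begin{align*}
 \p_a\p_bF^i&=\big(\Gamma^c_{ab}(g)+\upsilon_a\delta^c_b+\upsilon_b\delta^c_a-g_{ab}\upsilon^c\big)\p_cF^i-(\Gamma^i_{jl}(h)\circ F)\,\p_aF^j\p_bF^l,\\
 \p_a\upsilon_b&=\Gamma^c_{ab}(g)\upsilon_c+\upsilon_a\upsilon_b-\tfrac12\abs\upsilon_g^2\,g_{ab}+P_{ab}(g)-(P_{ij}(h)\circ F)\,\p_aF^i\p_bF^j.
\end{align*}
Thus $Y=(F,dF,\upsilon)\in C^1$ solves a system $\p_aY=\Phi_a(x,Y)$ with $\Phi_a\in C^{r-2}$. Induction on the number of derivatives gives $Y\in C^{r-1}$ when $r\neq\omega$. The right hand side of the first equation is then in $C^{r-1}$, so $F\in C^{r+1}$.

If $r=\omega$, the functions $\Phi_a$ extend analytically across the boundaries. The curve $z(\tau)=Y(\tau x)$ solves $z'=x^a\Phi_a(\tau x,z)$ with $z(0)=Y(0)$. By the analytic dependence of solutions on parameters, $Y(x)=z(1)$ is analytic in $x$ near $0$. In all cases the claim for the inverses follows from the inverse function theorem.
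\end{proof}

\appendix
\section{Curvature formulas}

For the formulas below, apart from \eqref{obstruction}, see \cite{Be,DK}. If $\tg=f^{4/(n-2)}g$, then
\begin{equation}\label{covariance}
 L_{\tg}w=f^{-\frac{n+2}{n-2}}L_g(fw).
\end{equation}
The linearization of the Ricci tensor at the Euclidean metric is
\begin{equation}\label{ricci}
 \dot R_{bc}=-\tfrac12\Delta h_{bc}+\tfrac12(\p_b\dot\Gamma_c+\p_c\dot\Gamma_b).
\end{equation}
The Schouten and Cotton tensors are
\begin{equation}\label{schouten}
 P_{ab}=\frac1{n-2}\Big(R_{ab}-\frac R{2(n-1)}g_{ab}\Big),\qquad C_{abc}=\nabla_aP_{bc}-\nabla_bP_{ac},
\end{equation}
and $W$ is the trace free part of the Riemann tensor. With the convention $R_{bc}=R_{abc}{}^a$, the contracted Bianchi identities read
\begin{equation}\label{bianchi}
 \nabla^aP_{ac}=\frac1{2(n-1)}\nabla_cR,\qquad \nabla_dW_{abc}{}^d=(n-3)C_{abc}.
\end{equation}
The tensor $W_{abc}{}^d$ is conformally invariant, and so is $C_{abc}$ when $n=3$. If $\bar g=e^{2\varphi}g$ and $\upsilon=d\varphi$, then
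\begin{equation}\label{change}
\begin{aligned}
 \Gamma^c_{ab}(\bar g)&=\Gamma^c_{ab}(g)+\upsilon_a\delta^c_b+\upsilon_b\delta^c_a-g_{ab}\upsilon^c,\\
 P_{ab}(\bar g)&=P_{ab}(g)-\nabla_a\upsilon_b+\upsilon_a\upsilon_b-\tfrac12\abs\upsilon_g^2\,g_{ab}.
\end{aligned}
\end{equation}

For even $n\geq4$, the obstruction tensor is a universal polynomial in $g$, $g^{-1}$, the curvature and its covariant derivatives. It satisfies $\mO(cg)=c^{1-n/2}\mO(g)$, so that each term contains $n$ derivatives of $g$, and
\begin{equation}\label{obstruction}
 \mO_{bc}=\kappa_n\Delta_g^{n/2-2}\nabla^aC_{abc}+\text{terms at least quadratic in curvature},
\end{equation}
where $\kappa_n\neq0$ depends on the normalization \cite[Theorem 2.1]{GH}.

\end{document}
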